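\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\pr}{pr}

\title{Symmetric Edge Polytopes of Graphs with Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B20, 05A16 (primary), 05C05, 05C21 (secondary)}
\keywords{Symmetric edge polytopes, Ehrhart theory, spanning trees, Voronoi cells, Kuramoto model}

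\begin{document}

\begin{abstract}
The symmetric edge polytope of a graph is a reflexive polytope whose volume bounds the number of equilibria of the Kuramoto model on that graph. Closed formulas for its volume and $h^*$-polynomial are known only for special families. In this article we determine both asymptotically for all connected graphs with a fixed cyclomatic number $g$ and growing girth. For a graph with $n$ nodes and $\tau$ spanning trees, the normalized volume is asymptotic to $2^{n-1}(2/\pi)^{g/2}\sqrt{\tau}$. The coefficients of the $h^*$-polynomial follow a mixture of normal distributions governed by the Voronoi cell of the lattice of integer flows. It follows that for $g\geq1$ and large girth the $h^*$-polynomial is never real-rooted, and that in the absence of bridges the Ehrhart polynomial has a root with real part at least a constant times $n^{3/2}$. We also show that maximizing the volume is asymptotically the same problem as maximizing the number of spanning trees.
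\end{abstract}

\maketitle

\section{Introduction}
\noindent
The incidence matrix of a graph $G$ gives rise to several polytopes, among them the graphical zonotope and the root polytopes of the orientations of $G$. This article is about the symmetric edge polytope $\cP_G$, the convex hull of the vectors $\pm(e_u-e_v)$ for the edges $\{u,v\}$ of $G$; see Definition~\ref{def:sep}. Matsui, Higashitani, Nagazawa, Ohsugi and Hibi \cite{MHNOH} introduced it while studying roots of Ehrhart polynomials. It later appeared in work of Chen, Davis and Mehta \cite{CDM} on coupled oscillators, where its normalized volume bounds the number of isolated complex equilibria of the Kuramoto model. A basic problem since then has been to express this volume, and the $h^*$-polynomial which refines it, through familiar invariants of the graph.

So far this has been achieved family by family. Ohsugi and Shibata \cite{OS} treated cycles, and found an odd cycle with an Ehrhart root whose real part exceeds the dimension. Higashitani, Jochemko and Micha{\l}ek \cite{HJM} treated complete bipartite graphs, whose $h^*$-polynomials are real-rooted. Ohsugi and Tsuchiya \cite{OT} dealt with suspensions, and D'Al\`i, Delucchi and Micha{\l}ek \cite{DDM} with wheels and certain gluings. For arbitrary graphs, K\'alm\'an and T\'othm\'er\'esz \cite{KT1,KT2} wrote the $h^*$-polynomial as a sum with one term for each simplex of a dissection. Ferroni \cite{Fer} recently showed that it need not be $\gamma$-positive. For sparse graphs, Braun and Bruegge \cite{BB} studied how many facets the polytope can have.

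Here we solve the problem asymptotically for every graph whose girth is large compared with its cyclomatic number. This includes the long subdivisions of any fixed graph. We stress that the cyclomatic number is held fixed. We do not obtain a closed formula for arbitrary graphs.

In Section~\ref{sec:flows} we triangulate $\cP_G$ by means of cheapest flows. Ties are broken so that the simplices on a given spanning tree are the $\pm1$ solutions of a system of linear equations, one for each edge outside the tree (Proposition~\ref{prop:admissible}).

In Section~\ref{sec:decomp} we orient every spanning tree away from a root. This yields both a half-open decomposition, from which we read off the $h^*$-polynomial (Theorem~\ref{thm:exact}), and a tiling of the Voronoi cell of the flow lattice (Proposition~\ref{prop:tiling}).

In Section~\ref{sec:girth} we count the solutions of the linear systems and use the tiling to sum over all trees. This gives our main result, Theorem~\ref{thm:main}. We deduce the volume (Corollary~\ref{cor:volume}) and the limiting shape of the $h^*$-vector (Corollary~\ref{cor:law}). We then show that the behavior of the roots seen for cycles occurs for every cyclomatic number (Corollary~\ref{cor:roots}). Finally we count facets (Corollary~\ref{cor:facets}) and determine the largest possible volume (Corollary~\ref{cor:extremal}).

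\section{Triangulations from cheapest flows}\label{sec:flows}
\noindent
In this section we fix notation and describe the simplices that we are going to count.

\begin{definition}\label{def:sep}
Let $G=(V,E)$ be a connected simple graph with $n$ nodes and $m$ edges. Put $d=n-1$, and let $g=m-d$ be the \emph{cyclomatic number}. Orient the edges arbitrarily and write $b_f=e_v-e_u$ for an edge $f$ from $u$ to $v$. The \emph{symmetric edge polytope} of $G$ is
\[
\cP_G\ =\ \conv\{\pm b_f \mid f\in E\}\enspace.
\]
It is a $d$-dimensional lattice polytope in the space $W\subseteq\RR^V$ of vectors with coordinate sum zero, with respect to the lattice $W\cap\ZZ^V$.
\end{definition}

Let $\partial\colon\RR^E\to W$ be the map $x\mapsto\sum_f x_fb_f$. We call $x$ a \emph{flow with boundary} $\partial x$. As $\cP_G$ is the image of the cross-polytope under $\partial$, it is the unit ball of the norm
\[
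\|\xi\|_G\ =\ \min\{\|x\|_1\mid \partial x=\xi\}\enspace.
\]
We identify an oriented cycle with its vector $\gamma\in\{0,\pm1\}^E\cap\ker\partial$. For a spanning tree $T$ and an edge $e\notin T$ we denote by $\gamma_{T,e}$ the fundamental cycle with $\gamma_{T,e}(e)=1$. These $g$ cycles form a basis of the \emph{flow lattice} $\ker\partial\cap\ZZ^E$, and every $y\in\ker\partial$ equals $\sum_{e\notin T}y_e\,\gamma_{T,e}$. The vectors $b_f$ with $f\in T$ form a basis of the lattice $W\cap\ZZ^V$.

Fix a vector $\eta\in(-1,1)^E$ with
\begin{equation}\label{eq:eta}
0<|\langle\eta,\gamma\rangle|<1\qquad\text{for every cycle }\gamma\enspace,
\end{equation}
for instance $\eta=(2^{-1},\dots,2^{-m})$. The \emph{cost} of a flow $x$ is $\|x\|_1+\langle\eta,x\rangle$, and $x$ is \emph{cheapest} if it has minimal cost among the flows with the same boundary. The one-sided derivative of the cost at $x$ in the direction $y$ is
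\[
D(x,y)\ =\ \sum_{x_f\neq0}\sgn(x_f)\,y_f+\sum_{x_f=0}|y_f|+\langle\eta,y\rangle\enspace.
\]

\begin{lemma}\label{lem:cheapest}
A flow $x$ is cheapest if and only if $D(x,\gamma)>0$ for every cycle $\gamma$. Each $\xi\in W$ is the boundary of a unique cheapest flow $x$. The support of this flow is a forest, and $\|x\|_1=\|\xi\|_G$.
\end{lemma}
\begin{proof}
The cost is convex and coercive, so cheapest flows exist. For a cycle $\gamma$ the first two sums in $D(x,\gamma)$ add up to an integer, so $D(x,\gamma)\neq0$ by \eqref{eq:eta}. Hence $D(x,\gamma)>0$ whenever $x$ is cheapest.

Conversely, suppose that $D(x,\gamma)>0$ for all cycles. Every nonzero $y\in\ker\partial$ is a positive combination of cycles whose nonzero entries have the same signs as the corresponding entries of $y$. The function $D(x,\cdot)$ is additive on such combinations, so $D(x,y)>0$. By convexity $x$ is the only cheapest flow with its boundary.

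The integer $D(x,\gamma)-\langle\eta,\gamma\rangle$ exceeds $-1$, so it is non-negative. The same argument with $\eta$ omitted therefore shows that $x$ minimizes $\|x\|_1$. Finally, a cycle $\gamma$ inside the support of $x$ would satisfy $D(x,\gamma)=-D(x,-\gamma)$, which is impossible.
\end{proof}

A \emph{signed tree} is a pair $(T,\sigma)$ of a spanning tree and a vector $\sigma\in\{\pm1\}^T$. For $e\notin T$ we put
\[
\kappa_e(\sigma)\ =\ \sum_{f\in T}\sigma_f\,\gamma_{T,e}(f)\enspace.
\]
This integer is even if the cycle $\gamma_{T,e}$ has odd length, and odd otherwise.

\begin{definition}
Let $\delta_{T,e}=0$ if $\gamma_{T,e}$ has odd length, and $\delta_{T,e}=-\sgn\langle\eta,\gamma_{T,e}\rangle$ if it has even length. The signed tree $(T,\sigma)$ is \emph{admissible} if $\kappa_e(\sigma)=\delta_{T,e}$ for all $e\notin T$.
\end{definition}

\begin{proposition}\label{prop:admissible}
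A flow whose support is a spanning tree $T$ and whose signs are $\sigma$ is cheapest if and only if $(T,\sigma)$ is admissible.
\end{proposition}
\begin{proof}
Let $x$ be such a flow. Expanding a cycle $\gamma$ in fundamental cycles gives
\[
D(x,\gamma)\ =\ \sum_{e\notin T}\Bigl(|\gamma(e)|+\gamma(e)\bigl(\kappa_e(\sigma)+\langle\eta,\gamma_{T,e}\rangle\bigr)\Bigr)\enspace.
\]
Every cycle uses an edge outside $T$, and we may take $\gamma=\pm\gamma_{T,e}$. So all these numbers are positive if and only if $|\kappa_e(\sigma)+\langle\eta,\gamma_{T,e}\rangle|<1$ for all $e\notin T$. By \eqref{eq:eta} this means $\kappa_e(\sigma)\in\{0,-\sgn\langle\eta,\gamma_{T,e}\rangle\}$, and parity leaves only the value $\delta_{T,e}$.
\end{proof}

\begin{example}
A triangle has three spanning trees, and on each of them two sign vectors give the sum $0$. A cycle of length four has four spanning trees, and on each of them three sign vectors give the prescribed sum $\pm1$. We obtain $6$ and $12$ admissible signed trees, which are the normalized volumes of the two polytopes.
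\end{example}

\begin{remark}
Unimodular triangulations of $\cP_G$ by oriented spanning trees were obtained from Gr\"obner bases in \cite{HJM}. Breaking ties by a generic vector $\eta$ is the device of acyclic cycle signatures of Backman, Baker and Yuen \cite{BBY}. For us the point is that the right-hand sides $\delta_{T,e}$ do not depend on $\sigma$.
\end{remark}

\section{Two decompositions indexed by rooted trees}\label{sec:decomp}
\noindent
In this section we use one generic vector to decompose both the polytope $\cP_G$ and a zonotope of dimension $g$.

Fix a root $r\in V$ and let $q=\sum_{v\neq r}(e_v-e_r)$. For a spanning tree $T$ define $\rho_T\in\{0,\pm1\}^E$ as follows. The entry $\rho_T(f)$ is $1$ if $f\in T$ points away from $r$, it is $-1$ if $f\in T$ points towards $r$, and it is $0$ if $f\notin T$.

\begin{lemma}\label{lem:generic}
The vector $q$ is not in the span of the vectors $b_f$ of any forest with fewer than $d$ edges. The unique flow $q_T$ with boundary $q$ that is supported on a spanning tree $T$ has the sign vector $\rho_T$.
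\end{lemma}
\begin{proof}
A forest with fewer than $d$ edges has a component $S$ that avoids $r$. The coordinates in $S$ sum to zero on the span of the forest, while for $q$ they sum to $|S|$. For $f\in T$, the entry $q_T(f)$ is $\rho_T(f)$ times the number of nodes that $f$ separates from $r$.
\end{proof}

Recall that the Ehrhart polynomial $L_G(t)$ counts the lattice points in $t\cP_G$, and that the $h^*$-polynomial $h^*(\cP_G;z)=\sum_kh_k^*z^k$ is defined by
\[
\sum_{t\geq0}L_G(t)\,z^t\ =\ \frac{h^*(\cP_G;z)}{(1-z)^{d+1}}\enspace.
\]
Equivalently, $L_G(t)=\sum_k h_k^*\binom{t+d-k}{d}$. The normalized volume is $\Vol\cP_G=h^*(\cP_G;1)$. We refer to \cite{BS} for these facts and for the method of half-open decompositions. The next formula is the analogue, for our simplices, of a formula of K\'alm\'an and T\'othm\'er\'esz \cite{KT1,KT2}.

\begin{theorem}\label{thm:exact}
Let $k(T,\sigma)$ be the number of edges $f\in T$ with $\sigma_f=-\rho_T(f)$. Then
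\[
h^*(\cP_G;z)\ =\ \sum_{(T,\sigma)\text{ admissible}}z^{k(T,\sigma)}\enspace.
\]
\end{theorem}
\begin{proof}
For an admissible signed tree let $K(T,\sigma)$ be the open cone spanned by the vectors $\sigma_fb_f$ with $f\in T$. By Lemma~\ref{lem:cheapest} and Proposition~\ref{prop:admissible} these cones are pairwise disjoint, and they cover every point outside the spans of the forests with fewer than $d$ edges. On the closure of $K(T,\sigma)$ the norm $\|\cdot\|_G$ is the sum of the coordinates in the basis $(\sigma_fb_f)_{f\in T}$.

Let $\xi\in W$. By Lemma~\ref{lem:generic} there is exactly one cone $K(T,\sigma)$ that contains $\xi+\varepsilon q$ for all small $\varepsilon>0$. A given cone has this property if and only if all coordinates of $\xi$ are non-negative, and positive wherever $q$ has a negative coordinate. By the same lemma, $q$ has a negative coordinate exactly when $\sigma_f=-\rho_T(f)$. We have thus partitioned $W$ into half-open cones, each spanned by a lattice basis. Hence
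\[
\sum_{\xi\in W\cap\ZZ^V}z^{\|\xi\|_G}\ =\ \sum_{(T,\sigma)\text{ admissible}}\frac{z^{k(T,\sigma)}}{(1-z)^d}\enspace.
\]
Dividing by $1-z$ turns the left-hand side into the Ehrhart series.
\end{proof}

The vectors $\rho_T$ also organize a second polytope. Let $\pr$ be the orthogonal projection of $\RR^E$ onto $\ker\partial$, let $|\cdot|$ denote the Euclidean norm, and put
\[
\cZ_G\ =\ \pr\bigl([-\tfrac12,\tfrac12]^E\bigr)\enspace.
\]
This zonotope is the Voronoi cell of the flow lattice; see \cite{BHN,dJS}. Our proofs use only the displayed description. The following tiling is known in the theory of tropical Jacobians \cite{ABKS,dJS}. We include a short proof.

\begin{proposition}\label{prop:tiling}
For a spanning tree $T$ let $\Pi_T$ be the projection of the face of the cube $[-\frac12,\frac12]^E$ on which $y_f=\rho_T(f)/2$ for all $f\in T$. The parallelepipeds $\Pi_T$ cover $\cZ_G$, have pairwise disjoint interiors, and all have the same volume.
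\end{proposition}
\begin{proof}
Let $x\in\cZ_G$ and let $Y$ be the set of points of the cube that project to $x$. Two flows with boundary $q$ differ by an element of $\ker\partial$, so as linear functions on $Y$ they differ by a constant. Thus they all have the same maximizers on $Y$. Let $y$ be one of these.

By linear programming duality some flow with boundary $q$ is supported on the edges with $|y_f|=\frac12$ and has the signs of $y$ on its support. By Carath\'eodory's theorem we may take this support to be a forest. By Lemma~\ref{lem:generic} it is then a spanning tree $T$, and $y_f=\rho_T(f)/2$ on $T$. So $x\in\Pi_T$.

Now suppose that $y\in Y$ satisfies $y_f=\rho_T(f)/2$ on some spanning tree $T$. Then $y$ maximizes $\langle q_T,\cdot\rangle$ on the cube, and every maximizer on $Y$ agrees with $y$ on $T$. A vector that is orthogonal to $\ker\partial$ and vanishes on $T$ is zero. Hence $y$ is the only maximizer on $Y$, so it is determined by $x$. If $x$ is in the interior of $\Pi_T$, then $|y_e|<\frac12$ for all $e\notin T$, and so $x$ determines $T$.

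Finally, the edge vectors of $\Pi_T$ form the basis of $\ker\partial$ dual to the fundamental cycles of $T$. The volume of $\Pi_T$ is therefore the covolume of the dual of the flow lattice, which does not depend on $T$.
\end{proof}

\section{$h^*$-polynomials of graphs with large girth}\label{sec:girth}
\noindent
In this section we evaluate the sum in Theorem~\ref{thm:exact}. From now on $g\geq1$ is fixed. We write $s$ for the girth of $G$ and $\tau$ for its number of spanning trees. The symbol $o(1)$ denotes a quantity that tends to zero as $s\to\infty$, uniformly over all connected graphs with cyclomatic number $g$. Since $m\geq s$, we have $d/m=1+o(1)$.

We begin by choosing coordinates on the flow lattice. Given a basis $\gamma_1,\dots,\gamma_g$ of fundamental cycles, put
\[
a_f=(\gamma_1(f),\dots,\gamma_g(f))\in\{0,\pm1\}^g\qquad\text{and}\qquad M=\sum_{f\in E}a_fa_f^{\top}\enspace.
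\]
For every spanning tree $T$ the vectors $a_e$ with $e\notin T$ form a basis of $\ZZ^g$, and
\begin{equation}\label{eq:af}
a_f\ =\ \sum_{e\notin T}\gamma_{T,e}(f)\,a_e\qquad\text{for all }f\in E\enspace.
\end{equation}
Any other set of $g$ of these vectors is linearly dependent. So the Cauchy--Binet formula gives $\det M=\tau$. Let $\ell_i$ be the number of edges $f$ for which $a_f$ is the $i$-th unit vector or its negative.

\begin{lemma}\label{lem:basis}
The basis can be chosen such that $\ell_i\geq s/3^g$ for all $i$, and
\[
\sum_{i=1}^g\ell_i\theta_i^2\ \leq\ \theta^{\top}M\theta\ \leq\ g\,3^g\sum_{i=1}^g\ell_i\theta_i^2\qquad\text{for all }\theta\in\RR^g\enspace.
\]
\end{lemma}
\begin{proof}
Let $\ell(f)$ be the number of edges $f'$ with $a_{f'}=\pm a_f$. This number does not depend on the basis. Take the fundamental cycles of a spanning tree $T_0$ that maximizes $\prod_{e\notin T_0}\ell(e)$. An edge $f$ on $\gamma_i$ may be exchanged with the edge of $\gamma_i$ outside $T_0$, so $\ell(f)\leq\ell_i$. There are at most $3^g$ different vectors $a_f$, hence $\gamma_i$ has length at most $3^g\ell_i$. This proves the first claim.

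The lower bound for $\theta^\top M\theta$ is clear. For the upper bound, sum the inequality $\langle a_f,\theta\rangle^2\leq g\sum_i\gamma_i(f)^2\theta_i^2$ over all edges.
\end{proof}

We fix such a basis and put $\alpha_f=M^{-1/2}a_f$. Then
\begin{equation}\label{eq:alpha}
\sum_{f\in E}\alpha_f\alpha_f^{\top}=I,\qquad |\alpha_f|^2\leq\frac{g\,3^g}{s},\qquad\text{and}\qquad\Bigl|\sum_{f\in E}y_f\alpha_f\Bigr|=|\pr y|\quad\text{for }y\in\RR^E\enspace.
\end{equation}

Let $T$ be a spanning tree. We call $\delta\in\{0,\pm1\}^{E\setminus T}$ \emph{compatible} with $T$ if $\delta_e=0$ exactly when $\gamma_{T,e}$ has odd length. For such a vector and a complex number $w$ we consider
\[
N(T,\delta;w)\ =\ \sum_{\sigma}\exp\Bigl(\frac{w}{\sqrt m}\sum_{f\in T}\rho_T(f)\,\sigma_f\Bigr)\enspace,
\]
where the sum runs over all $\sigma\in\{\pm1\}^T$ with $\kappa_e(\sigma)=\delta_e$ for every $e\notin T$. The next lemma is a local limit theorem, which we prove by the classical Fourier method.

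\begin{lemma}\label{lem:local}
There is a constant $C_g$ such that $N(T,\delta;0)\leq C_g\,2^d/\sqrt\tau$ for all graphs, regardless of their girth. Moreover, for every $R>0$,
\[
N(T,\delta;w)\ =\ \frac{2^d}{\sqrt\tau}\Bigl(\frac2\pi\Bigr)^{g/2}\biggl(\exp\Bigl(\frac{w^2}{2}\Bigl(1-\frac{|\pr\rho_T|^2}{m}\Bigr)\Bigr)+o(1)\biggr)\enspace,
\]
uniformly in $T$, $\delta$ and $|w|\leq R$.
\end{lemma}
\begin{proof}
By \eqref{eq:af}, the vector $v=\sum_{f\in T}\sigma_fa_f-\sum_{e\notin T}\delta_ea_e$ equals $\sum_{e\notin T}(\kappa_e(\sigma)-\delta_e)\,a_e$. It lies in $2\ZZ^g$, and it vanishes exactly for the sign vectors in our sum. For $v\in2\ZZ^g$ the average of $\exp(\mathrm i\langle v,\theta\rangle)$ over the box $B=[-\frac\pi2,\frac\pi2]^g$ is $1$ if $v=0$ and $0$ otherwise. Put $u=w/\sqrt m$. Summing over all $\sigma$ and substituting $\theta=M^{-1/2}\varphi$, we get
\begin{equation}\label{eq:fourier}
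N(T,\delta;w)\ =\ \frac{2^d}{\pi^g\sqrt\tau}\int_{M^{1/2}B}\exp\Bigl(-\mathrm i\sum_{e\notin T}\delta_e\langle\alpha_e,\varphi\rangle\Bigr)\prod_{f\in T}\cosh z_f\;d\varphi\enspace,
\end{equation}
where $z_f=u\rho_T(f)+\mathrm i\langle\alpha_f,\varphi\rangle=u\rho_T(f)+\mathrm i\langle a_f,\theta\rangle$.

We first bound the integrand when $|u|\leq\frac12$. For real $x$ we have
\[
|\cosh(u+\mathrm ix)|^2\ =\ 1+\sinh^2(\operatorname{Re}u)-\sin^2(x+\operatorname{Im}u)\enspace.
\]
Here $\sinh^2(\operatorname{Re}u)\leq2|u|^2$, so $|\cosh(u+\mathrm ix)|\leq\exp(2|u|^2)$ for every $x$. If $|x|\leq\frac\pi2$, then
\[
\sin^2(x+\operatorname{Im}u)\ \geq\ \tfrac19(x+\operatorname{Im}u)^2\ \geq\ \tfrac1{18}x^2-\tfrac19|u|^2\enspace,
\]
and the bound improves to $\exp(2|u|^2-x^2/36)$.

The vectors $a_e$ with $e\notin T$ are linearly independent. Hence, for each $i$, at least $\ell_i-1$ edges $f\in T$ have $a_f$ equal to the $i$-th unit vector up to sign, and the improved bound applies to them with $x=\pm\theta_i$. Together with Lemma~\ref{lem:basis} this gives
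\begin{equation}\label{eq:dominate}
\prod_{f\in T}|\cosh z_f|\ \leq\ \exp\Bigl(2|w|^2-\frac1{36}\sum_{i=1}^g(\ell_i-1)\theta_i^2\Bigr)\ \leq\ \exp\Bigl(2|w|^2+g-\frac{|\varphi|^2}{36\,g\,3^g}\Bigr)\enspace.
\end{equation}
Taking $w=0$ and integrating proves the first claim.

Now let $s\to\infty$, and keep $w$ and $\varphi$ in bounded sets. By \eqref{eq:alpha} the first factor of the integrand tends to $1$, the maximum of the $|z_f|$ tends to $0$, and $\sum_f|z_f|^2$ stays bounded. Since $\log\cosh z=z^2/2+O(|z|^4)$, the product is $\exp(\frac12\sum_{f\in T}z_f^2)+o(1)$. Put $p=m^{-1/2}\sum_{f\in T}\rho_T(f)\alpha_f$, so that $|p|^2=|\pr\rho_T|^2/m\leq1$. Only $g$ edges lie outside $T$, so \eqref{eq:alpha} gives
\[
\sum_{f\in T}z_f^2\ =\ w^2+2\mathrm iw\langle p,\varphi\rangle-|\varphi|^2+o(1)\enspace.
\]
By Lemma~\ref{lem:basis} the domain $M^{1/2}B$ contains a centered ball whose radius tends to infinity. The bound \eqref{eq:dominate} makes the contribution of large $\varphi$ uniformly small. Therefore the integral in \eqref{eq:fourier} equals
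\[
\int_{\RR^g}\exp\Bigl(\frac{w^2}2+\mathrm iw\langle p,\varphi\rangle-\frac{|\varphi|^2}2\Bigr)d\varphi+o(1)\ =\ (2\pi)^{g/2}\exp\Bigl(\frac{w^2}2\bigl(1-|p|^2\bigr)\Bigr)+o(1)\enspace,
\]
which is the second claim.
\end{proof}

Every spanning tree thus carries asymptotically the same number of simplices, and it contributes a normal distribution whose variance depends on the position of its tile. To add up these contributions we define the entire function
\[
\Psi_G(w)\ =\ \frac1{\vol\cZ_G}\int_{\cZ_G}\exp\Bigl(\frac{w^2}2\Bigl(1-\frac{4|x|^2}{m}\Bigr)\Bigr)dx\enspace.
\]
Note that $4|x|^2\leq m$ on $\cZ_G$.

\begin{theorem}\label{thm:main}
Fix $g\geq1$ and $R>0$. As the girth tends to infinity,
\[
\sum_{k=0}^dh_k^*\,\exp\Bigl(w\,\frac{d-2k}{\sqrt m}\Bigr)\ =\ 2^d\Bigl(\frac2\pi\Bigr)^{g/2}\sqrt{\tau}\;\bigl(\Psi_G(w)+o(1)\bigr)\enspace,
\]
uniformly over all connected graphs $G$ with cyclomatic number $g$ and all complex numbers $w$ with $|w|\leq R$.
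\end{theorem}
\begin{proof}
We have $d-2k(T,\sigma)=\sum_{f\in T}\rho_T(f)\sigma_f$. So by Theorem~\ref{thm:exact} the left-hand side is $\sum_TN(T,\delta_T;w)$, where $\delta_T=(\delta_{T,e})_{e\notin T}$. By Lemma~\ref{lem:local} this equals
\[
2^d\Bigl(\frac2\pi\Bigr)^{g/2}\sqrt\tau\,\biggl(\frac1\tau\sum_T\exp\Bigl(\frac{w^2}2\Bigl(1-\frac{|\pr\rho_T|^2}m\Bigr)\Bigr)+o(1)\biggr)\enspace.
\]
Every $x\in\Pi_T$ satisfies $|2x-\pr\rho_T|\leq g$, and both vectors have norm at most $\sqrt m$. Hence $4|x|^2/m$ and $|\pr\rho_T|^2/m$ differ by at most $2g/\sqrt m$. By Proposition~\ref{prop:tiling} the average over the spanning trees is therefore $\Psi_G(w)+o(1)$.
\end{proof}

The case $w=0$ gives the volume.

\begin{corollary}\label{cor:volume}
For connected graphs with a fixed cyclomatic number $g$ and girth tending to infinity,
\[
\Vol\cP_G\ =\ (1+o(1))\;2^{n-1}\Bigl(\frac2\pi\Bigr)^{g/2}\sqrt{\tau}\enspace.
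\]
\end{corollary}

Following \cite{BHMMV} we may view the normalized $h^*$-vector as a probability distribution. Let $G^{(j)}$ be the graph obtained from $G$ by replacing each edge with a path of length $j$.

\begin{corollary}\label{cor:law}
Let $G$ be a connected graph with $m$ edges that is not a tree. Let $k_j$ be a random index whose distribution is proportional to the $h^*$-vector of $\cP_{G^{(j)}}$, and let $d_j$ be the dimension of that polytope. Then $(d_j-2k_j)/\sqrt{jm}$ converges in distribution to
\[
\sqrt{1-4|x|^2/m}\;\cdot\,\mathcal N\enspace,
\]
where $x$ is uniform in $\cZ_G$ and $\mathcal N$ is an independent standard normal variable.
\end{corollary}
\begin{proof}
Copying the value on each edge to its path maps the flow space of $G$ onto that of $G^{(j)}$. This map takes $\cZ_G$ to $\cZ_{G^{(j)}}$ and multiplies squared norms by $j$. So $\Psi_{G^{(j)}}=\Psi_G$, which is the moment generating function of the stated limit. Now apply Theorem~\ref{thm:main} with $w$ purely imaginary.
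\end{proof}

\begin{example}[Cycles]
For a cycle of length $m$ we have $\tau=m$, so the volume is asymptotic to $2^{m-1}\sqrt{2m/\pi}$. For odd $m$ this agrees with the exact value $m\binom{m-1}{(m-1)/2}$ given by Theorem~\ref{thm:exact}. The cell $\cZ_G$ is a segment, and the limit in Corollary~\ref{cor:law} is $\sqrt{1-U^2}\,\mathcal N$ with $U$ uniform in $[0,1]$.
\end{example}

\begin{example}[Subdivisions]
The graph $G^{(j)}$ has $j^g\tau(G)$ spanning trees. For the complete graph on four nodes we have $g=3$, $\tau=16$ and $d_j=6j-3$. Thus
\[
\Vol\cP_{K_4^{(j)}}\ \sim\ 2^{6j-1}\,(2j/\pi)^{3/2}\enspace.
\]
\end{example}

Because Theorem~\ref{thm:main} holds for complex $w$, it also locates roots. The following statement extends the phenomenon that Ohsugi and Shibata \cite{OS} observed for an odd cycle.

\begin{corollary}\label{cor:roots}
For every $g\geq1$ there are constants $s_g,c_g>0$ with the following property. If $G$ is connected, has cyclomatic number $g$ and girth at least $s_g$, then $h^*(\cP_G;z)$ has a non-real root. If in addition $G$ has no bridge, then $L_G(t)$ has a root with real part at least $c_g\,d^{3/2}$.
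\end{corollary}
\begin{proof}
A bridge lies in every spanning tree and in no cycle. By Theorem~\ref{thm:exact}, contracting it divides the $h^*$-polynomial by $1+z$, and it changes neither $g$ nor $s$. So we only consider bridgeless graphs. It suffices to show that every sequence of such graphs with $s\to\infty$ has a subsequence along which $h^*$ has a non-real root and $L_G$ has a root with real part at least $c\,d^{3/2}$, for some $c>0$.

Let $\nu_G$ be the distribution of $4|x|^2/m$ for $x$ uniform in $\cZ_G$, and let $\lambda\leq1$ be the largest value of this quantity, attained at $x_0$. The cycles $\gamma_1,\dots,\gamma_g$ cover all edges and $\gamma_i/2\in\cZ_G$, so $\lambda\geq1/g$. The subsets $\frac12\cZ_G$ and $\frac78x_0+\frac18\cZ_G$ of $\cZ_G$ show that
\[
\nu_G\bigl([0,\tfrac14\lambda]\bigr)\geq2^{-g}\qquad\text{and}\qquad\nu_G\bigl([\tfrac9{16}\lambda,1]\bigr)\geq8^{-g}\enspace.
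\]
Along a subsequence, $\nu_G$ therefore converges weakly to a measure $\nu$ on $[0,1]$ that is not a point mass. The functions $\Psi_G$ then converge locally uniformly to
\[
\Psi(w)\ =\ e^{w^2/2}\,\psi(-w^2/2),\qquad\text{where }\psi(v)=\int e^{vy}\,d\nu(y)\enspace.
\]
The function $\psi$ is entire of exponential type. If it had no zero, then $\log\psi$ would be affine by Hadamard's factorization theorem, and $\nu$ would have variance zero. So $\psi$ has a zero, and this zero is not real because $\psi$ is positive on $\RR$. Hence $\Psi$ has a zero $w_0$ with $\operatorname{Re}w_0>0$ and $\operatorname{Im}w_0\neq0$.

By Theorem~\ref{thm:main} and Hurwitz's theorem, $h^*(\cP_G;z)$ vanishes at points $z=\exp(-2w/\sqrt m)$ with $w\to w_0$. These points are eventually non-real.

For the Ehrhart polynomial put $t+\frac12=d\sqrt m/(2w)$ and $X=d-2k$. Then
\[
d!\binom{t+d-k}{d}\ =\ \bigl(t+\tfrac12\bigr)^d\prod_{j=1}^d(1+v_j),\qquad\text{where }v_j=\frac{w\,(2j-d-1+X)}{d\sqrt m}\enspace.
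\]
For bounded $w$ we have $|v_j|=O(m^{-1/2})$, as well as
\[
\sum_jv_j=\frac{wX}{\sqrt m}\qquad\text{and}\qquad\sum_jv_j^2=\frac{w^2}3+O\Bigl(\frac{X^2}{m^2}+\frac1m\Bigr)\enspace.
\]
Since $|X|\leq m$, it follows that
\[
\prod_{j=1}^d(1+v_j)\ =\ \exp\Bigl(\frac{wX}{\sqrt m}-\frac{w^2}6\Bigr)\Bigl(1+O\Bigl(\frac{|X|}m+\frac1{\sqrt m}\Bigr)\Bigr)\enspace.
\]
We average over $k$ with the weights $h_k^*/\Vol\cP_G$. By Theorem~\ref{thm:main} the average of $\exp(R|X|/\sqrt m)$ is bounded for every fixed $R$, so the error terms contribute $O(m^{-1/2})$. Thus
\[
\frac{d!\,L_G(t)}{(t+\frac12)^d\,\Vol\cP_G}\enspace,
\]
which is a polynomial in $w$, converges locally uniformly to $e^{-w^2/6}\Psi(w)$. By Hurwitz's theorem $L_G$ has a root with real part $\bigl(\frac12\operatorname{Re}(1/w_0)+o(1)\bigr)d^{3/2}$.
\end{proof}

The same estimates count facets. Let $\tau_{\mathrm{odd}}$ be the number of spanning trees all of whose fundamental cycles have odd length.

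\begin{corollary}\label{cor:facets}
For connected graphs with a fixed cyclomatic number $g$ and girth tending to infinity, the number of facets of $\cP_G$ is
\[
2^{d}\Bigl(\frac2\pi\Bigr)^{g/2}\sqrt{\tau}\,\Bigl(\frac{\tau_{\mathrm{odd}}}{\tau}+o(1)\Bigr)\enspace.
\]
\end{corollary}
\begin{proof}
For an admissible signed tree $(T,\sigma)$ let $p$ be the linear form with $p(b_f)=\sigma_f$ for $f\in T$. Then $p(b_e)=-\delta_{T,e}$ for $e\notin T$, so $p=1$ defines a facet. Every facet arises in this way, because the closures of the cones $K(T,\sigma)$ cover $W$. Call an edge $f$ \emph{tight} if $|p(b_f)|=1$.

The facets whose tight edges form a tree correspond bijectively to the admissible signed trees with only odd fundamental cycles. By Lemma~\ref{lem:local} they give the main term.

For any other facet the tight edges form a connected spanning subgraph $H$ with a cycle. Such a subgraph has at least $s$ spanning trees, and each spanning tree of $G$ lies in at most $2^g$ subgraphs. So there are at most $2^g\tau/s$ choices for $H$. Given $H$, fix one of its spanning trees $T'$. The facet is determined by the signs of $p$ on $T'$, and the values $-p(b_e)$ for $e\notin T'$ form one of at most $2^g$ vectors compatible with $T'$. By the first part of Lemma~\ref{lem:local} there are at most $4^gC_g2^d\sqrt\tau/s$ such facets in total.
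\end{proof}

The interest in the volume comes largely from its role as a bound on the number of equilibria of a network. So we end by asking how large it can be for a given number of nodes and edges. No assumption on the girth is needed here.

\begin{corollary}\label{cor:extremal}
Fix $g\geq1$. Let $V(n,g)$ be the largest normalized volume of $\cP_G$, and $\tau(n,g)$ the largest number of spanning trees, among connected graphs $G$ with $n$ nodes and $n-1+g$ edges. Then, as $n\to\infty$,
\[
V(n,g)\ \sim\ 2^{n-1}\Bigl(\frac2\pi\Bigr)^{g/2}\sqrt{\tau(n,g)}\enspace.
\]
\end{corollary}
\begin{proof}
Gluing $g$ cycles of nearly equal length at one node shows that $\tau(n,g)\geq c\,n^g$ for some $c>0$ and all large $n$. The complement of a spanning tree meets a shortest cycle, so every graph satisfies $\tau\leq s\,m^{g-1}$. Hence graphs with $\tau(n,g)$ spanning trees have girth of order $n$, and Corollary~\ref{cor:volume} gives the lower bound.

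The same corollary gives the upper bound for graphs of girth at least $\sqrt n$. For all other graphs, Theorem~\ref{thm:exact} and the first part of Lemma~\ref{lem:local} give
\[
\Vol\cP_G\ \leq\ C_g\,2^d\sqrt\tau\ =\ O\bigl(2^n\,n^{g/2-1/4}\bigr)\enspace,
\]
which is of smaller order.
\end{proof}

\begin{remark}
For $g=2$ the number of spanning trees is $ab+bc+ca$ if the graph contains three internally disjoint paths of lengths $a$, $b$ and $c$ between two nodes. Otherwise it is the product of the two cycle lengths. So $\tau(n,2)\sim n^2/3$ and $V(n,2)\sim2^nn/(\pi\sqrt3)$. Asymptotically the maximum is attained by three paths of nearly equal length.
\end{remark}

\end{document}
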